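\documentclass{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\HH}{\mathrm{H}}
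\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\cb}[2]{\langle\!\langle #1\rangle\!\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}

\title{Optimal matrix-weighted estimates beyond Calder\'on--Zygmund theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal matrix-weighted bounds for the non-kernel operators of Bernicot, Frey and Petermichl. These operators are defined by estimates in a range of exponents $(p_0,q_0)$, and we show that the estimates always extend to a wider range. Consequently, if $p_0>1$ and $q_0<\infty$, the weighted norm is \emph{linear} in the normalized two-exponent Muckenhoupt characteristic. This improves the bound of Kakaroumpas, Nguyen and Vardakis, and even the known scalar bound, and it covers more weights as well as the endpoints $p=p_0$ and $p=q_0$. We also find the optimal exponent when $p_0=1$ or $q_0=\infty$.

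An explicit family of weights shows that the earlier exponent is nevertheless optimal for convex body sparse forms, in every range. Together, these results answer a question of Kakaroumpas, Nguyen and Vardakis on the sharpness of their estimates.
\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}

\noindent
\begin{tabular}{p{0.13\textwidth}p{0.8\textwidth}}
\hline
$\rho_B$, $\lambda B$ & the radius of an open ball $B$, and the concentric ball of radius $\lambda\rho_B$;\\
$\av{f}{r,E}$ & $(\fint_E|f|^r\dd\mu)^{1/r}$, or the essential supremum of $|f|$ on $E$ if $r=\infty$;\\
$\cb{f}{r,E}$ & the convex body $\{\fint_E\varphi f\dd\mu:\av{\varphi}{r',E}\le1\}\subseteq\C^d$;\\
$|A|$ & the norm of a vector or a matrix, or $\sup_{v\in A}|v|$ for a set $A\subseteq\C^d$;\\
$A_1\cdot A_2$ & the set of Hermitian products $v_1\cdot v_2$ with $v_i\in A_i$;\\
$\Db$ & the closed unit disk in $\C$;\\
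$L^\infty_b$ & bounded measurable functions with bounded support;\\
$\|f\|_{L^p_W}$ & the $L^p$ norm of $|W^{1/p}f|$, for vector-valued or set-valued $f$.\\
\hline
\end{tabular}

\smallskip
Constants implied by $\lesssim$ and $\simeq$ never depend on the weight or on the functions.

\section{Introduction}

A $d\times d$ \emph{matrix weight} is a locally integrable function $W$ whose values are a.e.\ positive definite $d\times d$ matrices. Calder\'on--Zygmund operators are bounded on $L^p_W$ with norm at most $C[W]_{A_p}^{1+1/(p(p-1))}$. This was proved through convex body domination by Nazarov, Petermichl, Treil and Volberg \cite{NPTV} for $p=2$, and by Cruz-Uribe, Isralowitz and Moen \cite{CIM} for all $p$. The exponent is optimal, as shown by Domelevo, Petermichl, Treil and Volberg \cite{DPTV} for $p=2$ and by Jiao, Quan, Wu and Xie \cite{JQWX} in general; see also \cite{BYY}.

Riesz transforms and spectral multipliers of elliptic operators are often bounded only in a limited range of exponents. Bernicot, Frey and Petermichl \cite{BFP} treated such operators $T$ on a doubling metric measure space $(M,\mu)$. They assumed $L^{p_0}$--$L^{q_0}$ off-diagonal estimates and a Cotlar inequality relative to a semigroup $e^{-tL}$, where $1\le p_0<2<q_0\le\infty$. Their assumptions are contained in the hypothesis $\HH(p_0,q_0)$ of Definition~\ref{dfn:H} below.

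\begin{letteredtheorem}[\cite{BFP}]\label{thm:A}
Under these assumptions, for $p_0<p<q_0$ and every scalar weight $w$,
\[
\|T\|_{L^p_w\to L^p_w}\lesssim\big([w]_{A_{p/p_0}}[w]_{RH_{(q_0/p)'}}\big)^{\max\{\frac1{p-p_0},\frac{q_0-1}{q_0-p}\}}.
\]
\end{letteredtheorem}

The matrix version is due to Kakaroumpas, Nguyen and Vardakis \cite{KNV}, who improved earlier bounds of Laukkarinen \cite{Lau}. For $p\in[p_0,q_0]\cap(1,\infty)$ set
\begin{equation}\label{eq:char}
\frac1a:=\frac1{p_0}-\frac1p,\qquad\frac1b:=\frac1p-\frac1{q_0},\qquad
[W]_{p;p_0,q_0}:=\sup_B\Big(\fint_B\Big(\fint_B|W(x)^{\frac1p}W(y)^{-\frac1p}|^a\dd\mu(y)\Big)^{\frac ba}\dd\mu(x)\Big)^{\frac1b},
\end{equation}
with essential suprema if $a$ or $b$ is infinite. This quantity decreases when the interval $(p_0,q_0)$ grows. We have $[W]_{p;1,\infty}^p=[W]_{A_p}$, and for scalar weights $[w]_{p;p_0,q_0}^p\le[w]_{A_{p/p_0}}[w]_{RH_{(q_0/p)'}}$. For a sparse family $\cS$ of dyadic cubes $Q$, with fixed enlargements $Q^*$, set
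\[
\Lambda_{\cS}^{r,q}(f,g):=\sum_{Q\in\cS}\mu(Q)\,\big|\cb{f}{r,Q^*}\cdot\cb{g}{q',Q^*}\big|.
\]

\begin{letteredtheorem}[{\cite[Theorems 1.1 and 1.3]{KNV}}]\label{thm:B}
Let $T$ be as in Theorem~\ref{thm:A}, let $\bT$ be a vector extension of $T$ (Definition~\ref{dfn:ext}), and let $p_0<p<q_0$. Then
\[
\|\bT f\|_{L^p_W}\lesssim[W]_{p;p_0,q_0}^{1+\frac ap+\frac b{p'}}\|f\|_{L^p_W},\qquad
\Lambda_{\cS}^{p_0,q_0}(f,g)\lesssim[W]_{p;p_0,q_0}^{1+\frac ap+\frac b{p'}}\|f\|_{L^p_W}\|W^{-\frac1p}g\|_{L^{p'}}.
\]
\end{letteredtheorem}

In \cite{KNV} the constant is written $[W^{s'}]_{A_{a',b}}^{\alpha}$, where $s=q_0/p$ and $\alpha=\frac1{s'(p-p_0)}+\frac1{p'}$. This is the same number, since $[W^{s'}]_{A_{a',b}}=[W]_{p;p_0,q_0}^b$ and $b\alpha=1+\frac ap+\frac b{p'}$. Whether these estimates are sharp is left open in \cite[Section 5.4]{KNV}, where the answer is expected to be positive. The results of \cite{DPTV,JQWX} settle only the case $(p_0,q_0)=(1,\infty)$.

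\subsection{Main results}
In every other case the operator bound of Theorem~\ref{thm:B} can be improved, with no additional hypothesis.

\begin{thm}\label{thm:main}
Let $(L,T)$ satisfy $\HH(p_0,q_0)$ and let $\bT$ be a vector extension of $T$. There are exponents $1\le\tilde p_0\le p_0$ and $q_0\le\tilde q_0\le\infty$, with $\tilde p_0<p_0$ if $p_0>1$ and $\tilde q_0>q_0$ if $q_0<\infty$, such that
\begin{equation}\label{eq:main}
\|\bT f\|_{L^p_W}\le C\,[W]_{p;\tilde p_0,\tilde q_0}^{\gamma}\|f\|_{L^p_W},\qquad
\gamma:=\begin{cases}
1,&p_0>1,\ q_0<\infty,\\
p',&p_0=1,\ q_0<\infty,\\
p,&p_0>1,\ q_0=\infty,\\
p+p'-1,&p_0=1,\ q_0=\infty,
\end{cases}
\end{equation}
for all $p\in(\tilde p_0,\tilde q_0)$, all $d\times d$ matrix weights $W$ and all $f\in L^\infty_b(M;\C^d)$. In particular, \eqref{eq:main} holds with $[W]_{p;p_0,q_0}$ for every $p\in[p_0,q_0]\cap(1,\infty)$. The exponents $\tilde p_0,\tilde q_0$ depend only on the constants in $\HH(p_0,q_0)$ and the doubling constants, and $C$ depends in addition on $p$ and $d$.
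\end{thm}

Thus the term $a/p$ in Theorem~\ref{thm:B} disappears when $p_0>1$, and the term $b/p'$ disappears when $q_0<\infty$. For example, if $(p_0,p,q_0)=(\frac32,2,3)$, the exponent drops from $7$ to $1$. In the first case of \eqref{eq:main}, the exponent $\alpha$ of \cite{KNV} becomes $\frac1p-\frac1{q_0}$, and the exponent in Theorem~\ref{thm:A} becomes $\frac1p$. The class of weights grows too: on $\R^n$, with $p<q_0<\infty$, the weight $|x|^{-np/b}$ is covered by Theorem~\ref{thm:main} but not by Theorems~\ref{thm:A} and~\ref{thm:B}.

The gain comes from the following fact, proved in Section~\ref{sec:open}.

\begin{thm}\label{thm:open}
If $(L,T)$ satisfies $\HH(p_0,q_0)$, then it satisfies $\HH(r,q)$ for some $1\le r\le p_0$ and $q_0\le q\le\infty$, with $r<p_0$ if $p_0>1$ and $q>q_0$ if $q_0<\infty$. The new exponents and constants depend only on the old ones and on the doubling constants.
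\end{thm}

Gehring's lemma \cite{Geh} has been used to widen the range of boundedness of particular Riesz transforms; see Shen \cite{She} and Auscher and Coulhon \cite{AC}. Our observation is that the abstract hypotheses already contain a reverse H\"older inequality to which it applies. In Section~\ref{sec:sparse} we deduce a domination with the improved exponents, and in Section~\ref{sec:weighted} we derive Theorem~\ref{thm:main} from it.

\begin{thm}\label{thm:sparse}
Let $(L,T)$ satisfy $\HH(r,q)$ and let $\bT$ be a vector extension of $T$. For all $f,g\in L^\infty_b(M;\C^d)$ there is a $\frac12$-sparse family $\cS$ such that $\int_M|\bT f\cdot g|\dd\mu\lesssim\Lambda_{\cS}^{r,q}(f,g)$.
\end{thm}

Section~\ref{sec:sharp} contains the lower bounds. We call $T$ \emph{local} if $Tf=0$ a.e.\ on $\{f=0\}$ for every $f\in L^\infty_b$.

\begin{thm}\label{thm:sharp}
Let $1\le p_0<2<q_0\le\infty$ and $p_0<p<q_0$. We have
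\[
\sup\big\{\|\bT\|_{L^p_W\to L^p_W}:[W]_{p;p_0,q_0}\le K\big\}\simeq K^\gamma,\qquad K\ge1,
\]
in each of the following situations:
\begin{enumerate}
\item $p_0>1$, $q_0<\infty$, and $T$ is any operator that satisfies $\HH(p_0,q_0)$ and is not local;
\item $T$ is the Hilbert transform on $\R$, and $d\ge2$ or $(p_0,q_0)\ne(1,\infty)$.
\end{enumerate}
\end{thm}

The Hilbert transform satisfies $\HH(p_0,q_0)$ in every range, so $\gamma$ is optimal in all four cases. In contrast, the second estimate of Theorem~\ref{thm:B} is always sharp. Hence Theorem~\ref{thm:main} cannot be deduced from domination by $\Lambda^{p_0,q_0}_{\cS}$.

\begin{thm}\label{thm:sharpform}
Let $1\le p_0<p<q_0\le\infty$ and $d\ge2$. There is a $\frac12$-sparse family $\cS$ of dyadic intervals in $\R$ such that for all large $K$ there are a matrix weight $W$ and nonzero $f,g$ with
\[
[W]_{p;p_0,q_0}\lesssim K,\qquad
\Lambda_{\cS}^{p_0,q_0}(f,g)\gtrsim K^{1+\frac ap+\frac b{p'}}\|f\|_{L^p_W}\|W^{-\frac1p}g\|_{L^{p'}}.
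\]
Here $I^*$ may be any interval containing $I$ with $|I^*|\lesssim|I|$.
\end{thm}

For $(p_0,q_0)=(1,\infty)$, Theorem~\ref{thm:main} is contained in Theorem~\ref{thm:B}, and the lower bounds are those of \cite{DPTV,JQWX}. Our example gives a short proof of the latter that needs no remodeling.

Finally, one might hope for a quantitative estimate in terms of the \emph{critical} range, that is, the union of all admissible intervals $(p_0,q_0)$. There is none in general, and the gain in Theorem~\ref{thm:open} cannot be bounded below in terms of $p_0,q_0$ alone.

\begin{prop}\label{prop:critical}
Let $2<q_+<\infty$, $1<p<q_+$, and let $(N_k)_{k\ge2}$ be any positive sequence. There is a linear operator $T$ on $\R$ that satisfies $\HH(1,q_0)$ for all $q_0\in(2,q_+)$ and is unbounded on $L^{q_+}$, and there are scalar weights with $[w_k]_{p;1,q_+}\lesssim k$ and $\|T\|_{L^p_{w_k}\to L^p_{w_k}}\ge N_k$.
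\end{prop}

\section{Set up}\label{sec:setup}

\subsection{The ambient space}
Throughout, $(M,\dist)$ is a locally compact separable metric space, and $\mu$ is a Borel measure, positive and finite on balls, with
\[
\mu(B(x,R))\le C_\mu(R/\rho)^\nu\mu(B(x,\rho)),\qquad0<\rho\le R.
\]
A \emph{net at scale $\rho$} is a maximal $\rho$-separated set $\{y_j\}$, together with the balls $B_j=B(y_j,\rho)$ and a Borel partition of $M$ into sets $E_j\subseteq B_j$. The $B_j$ have bounded overlap. Let $\rho_B\ge\rho$ and $r\ge1$, and let $j$ range over the indices for which $B_j$ meets $B$. These $B_j$ lie in $3B$, so H\"older's inequality and doubling give
\begin{gather}
\sum_j\mu(B_j)\av{h}{r,B_j}\lesssim\mu(B)\av{h}{r,3B},\qquad
\sum_j\av{h}{r,B_j}\lesssim(\rho_B/\rho)^\nu\av{h}{r,3B},\label{eq:net1}\\
\av{h}{r,B}\lesssim\sup_j\av{h}{r,B_j}.\label{eq:net2}
\end{gather}

We fix a dyadic system $\cD=\bigcup_{k\in\mathbb Z}\cD_k$ as in \cite{HK}. The generations $\cD_k$ are nested partitions of $M$, up to null sets. Each $Q\in\cD_k$ has a ball $B_Q$ of radius $\ell(Q)=2\cdot12^{-k}$ with $\frac16B_Q\subseteq Q\subseteq B_Q$. Cubes are labelled by their generation. We put $Q^*:=3B_Q$, so that $P^*\subseteq Q^*$ for every descendant $P$ of $Q$. A family $\cS\subseteq\cD$ is \emph{$\frac12$-sparse} if there are disjoint sets $F_Q\subseteq Q$, $Q\in\cS$, with $\mu(F_Q)\ge\frac12\mu(Q)$.

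\subsection{Maximal operators}
Let
\[
\cM_r^Rh(x):=\sup\{\av{h}{r,B}:x\in B,\ \rho_B\ge R\},\qquad\cM_r:=\cM_r^0.
\]
By enlarging balls we see that
\begin{equation}\label{eq:M1}
\cM_r^Rh(y)\lesssim\cM_r^{R'}h(x)\quad\text{if }\dist(x,y)+R'\lesssim R.
\end{equation}
On a ball $B$ we have $\cM_\sigma h\le\cM_\sigma(h\1_{3B})+\cM_\sigma^{\rho_B}h$. The weak and strong maximal theorems and \eqref{eq:M1} therefore give, for $x\in B$ and $1\le\sigma<q$,
\begin{equation}\label{eq:M2}
\inf_B\cM_\sigma h\lesssim\cM_\sigma^{\rho_B}h(x),\qquad\av{\cM_\sigma h}{q,B}\lesssim\cM_q^{\rho_B}h(x).
\end{equation}
We also use Kolmogorov's inequality $\fint_B\cM_qh\dd\mu\lesssim\mu(B)^{-1/q}\|h\|_{L^q}$ for $1<q\le\infty$, the bound $\|\cM_1\|_{L^s\to L^s}\lesssim s'$, and the following reverse H\"older inequality.

\begin{lem}[{\cite[Theorem 1.1]{HPR}}; see {\cite[Section 5.2]{KNV}}]\label{lem:RH}
Let $1<s<\infty$. There is $C$, depending only on $s$ and the doubling constants, such that $\av{w}{1+\eta,B}\le C\av{w}{1,2B}$ for all scalar weights $w\in A_s$, all balls $B$ and all $0<\eta\le(1+C[w]_{A_s})^{-1}$.
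\end{lem}

\subsection{Off-diagonal estimates}
An operator $U$ on $L^2$ is \emph{sublinear} if $|U(f+g)|\le|Uf|+|Ug|$ and $|U(\lambda f)|=|\lambda||Uf|$ a.e. If $U$ is also bounded, then $f\mapsto|Uf|$ is continuous on $L^2$. By Fatou's lemma,
\begin{equation}\label{eq:seminorm}
\cN(f):=\|Uf\|_{L^q(E)},\qquad E\subseteq M,\quad1\le q\le\infty,
\end{equation}
is then a lower semicontinuous seminorm on $L^2$, possibly infinite. Such a seminorm satisfies the triangle inequality for $L^2$-convergent series and for Bochner integrals.

We say that a bounded sublinear $U$ is \emph{of type $(r,q)$ at scale $\rho$ with decay $\omega$} if
\[
\av{Uf}{q,B(x,\rho)}\lesssim\omega\big(\dist(x,y)/\rho\big)\av{f}{r,B(y,\rho)}
\]
for all $x,y\in M$ and all $f\in L^2$ vanishing outside $B(y,\rho)$. The decay is \emph{of order $N$} if $\omega(s)=(1+s)^{-N}$, and \emph{Gaussian} if $\omega(s)=e^{-cs^2}$ for some $c>0$. For families of operators the constants are meant to be uniform. By doubling, changing $\rho$ by a bounded factor affects only the constants. The next two lemmas are standard; compare \cite{AM}.

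\begin{lem}\label{lem:OD}
Fix a scale $\rho$.
\begin{enumerate}
\item Let $V$ be linear and of Gaussian type $(r,s)$. Then $V^*$ is of Gaussian type $(s',r')$. If $U$ is of type $(s,q)$ with Gaussian decay, or with decay of order $N$, then $UV$ is of type $(r,q)$ with the same kind of decay.
\item Let $U$ be of type $(r,q)$ with decay of order $\nu+\kappa$, where $\kappa>0$, and let $f\in L^2$. Then
\[
\av{Uf}{q,B(x,\rho)}\lesssim(\rho/R)^\kappa\cM_r^Rf(x)
\]
for $R=\rho$, and also for $R>\rho$ if $f$ vanishes on $B(x,R)$.
\end{enumerate}
\end{lem}

\begin{proof}
The statement on $V^*$ follows by duality, since the Gaussian absorbs the ratio of the volumes of the two balls. For $U$ of type $(r,q)$, the decomposition $f=\sum_jf\1_{E_j}$ along a net gives
\[
\av{Uf}{q,B(x,\rho)}\lesssim\sum_j\omega\big(\dist(x,y_j)/\rho\big)\av{f}{r,B_j}.
\]
To treat $UV$, apply this to $Vf$, with $s$ in place of $r$. Then use the triangle inequality and the fact that a ball of radius $\lambda\rho$, $\lambda\ge1$, contains $O(\lambda^\nu)$ points $y_j$.

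In (2), only indices with $\rho+\dist(x,y_j)\ge R$ contribute. By \eqref{eq:net1}, those with $2^kR\le\rho+\dist(x,y_j)<2^{k+1}R$ contribute at most $C(2^kR/\rho)^{-\kappa}\cM_r^Rf(x)$. Sum over $k\ge0$.
\end{proof}

\subsection{The operators}
\begin{dfn}\label{dfn:H}
Let $1\le p_0<2<q_0\le\infty$. The pair $(L,T)$ satisfies $\HH(p_0,q_0)$ if the following hold.
\begin{itemize}
\item[(L)] $-L$ generates a bounded holomorphic semigroup on $L^2$, and $e^{-tL}$ is of Gaussian type $(p_0,q_0)$ at scale $\sqrt t$.
\item[(T1)] $T$ is bounded and sublinear on $L^2$.
\item[(T2)] There are $N_0\ge1$ and $\kappa>0$ such that, for each integer $N\ge N_0$, the operator $T(tL)^Ne^{-tL}$ is of type $(p_0,q_0)$ at scale $\sqrt t$ with decay of order $\nu+\kappa$.
\item[(T3)] There is $p_1\in[p_0,2)$ such that, for all balls $B$ and all $f\in L^2$,
\[
\av{Te^{-\rho_B^2L}f}{q_0,B}\lesssim\inf_B\cM_{p_1}(Tf)+\inf_B\cM_{p_1}f.
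\]
\end{itemize}
\end{dfn}

The assumptions of \cite{BFP,KNV} are the case $\kappa=1$, with $L$ moreover injective and accretive of angle less than $\pi/2$.

\begin{lem}\label{lem:der}
If \textup{(L)} holds, then for each $N\ge1$ the operator $(tL)^Ne^{-tL}$ is of Gaussian type $(p_0,q_0)$ at scale $\sqrt t$.
\end{lem}

The proof is recalled in Section~\ref{sec:app}.

\begin{dfn}\label{dfn:ext}
A \emph{vector extension} of $T$ is a map $\bT$ from $L^\infty_b(M;\C^d)$ to measurable functions whose values are compact, convex, complex-symmetric subsets of $\C^d$, such that a.e.
\[
\bT(f+g)\subseteq\bT f+\bT g,\qquad\bT(\phi v)=(T\phi)\,\Db v\quad(\phi\in L^\infty_b(M),\ v\in\C^d).
\]
\end{dfn}

This includes the operators of \cite{KNV}. For linear $T$ one can take $\bT f=\Db\,(Tf_1,\dots,Tf_d)$.

We fix an integer $m\ge\max\{N_0,\nu+2\}$ and, following \cite{BK,ACDH}, use the operators
\[
\Psi_u:=(uL)^me^{-uL},\qquad Z_\tau:=(I-e^{-\tau L})^m,\qquad A_\tau:=I-Z_\tau.
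\]
Note that $A_\tau$ is a fixed linear combination of $e^{-k\tau L}$, $1\le k\le m$. For $t>0$,
\[
e^{-tL}Z_\tau=\int_{[0,\tau]^m}L^me^{-(t+s_1+\dots+s_m)L}\dd s_1\cdots\mathrm{d}s_m.
\]
The density of $s_1+\dots+s_m$ at a point $s$ is at most $s^{m-1}\1_{[0,m\tau]}(s)$. Hence every seminorm \eqref{eq:seminorm} satisfies
\begin{equation}\label{eq:K}
\cN(e^{-tL}Z_\tau f)\lesssim\int_t^{t+m\tau}\min\Big\{1,\frac\tau u\Big\}^{m-1}\cN(\Psi_uf)\frac{\mathrm{d}u}u,
\qquad
\cN(Z_\tau f)\lesssim\int_0^{(m+1)\tau}\cN(\Psi_uf)\frac{\mathrm{d}u}u.
\end{equation}
The second inequality follows from the first by letting $t\to0$.

\section{Self-improvement of the assumptions}\label{sec:open}

\subsection{A Gehring lemma}
Versions of Gehring's lemma with non-local terms are studied in \cite{ABES}. The one we need follows quickly from Lemma~\ref{lem:RH}.

\begin{lem}\label{lem:gehring}
Let $1\le\sigma<q<\infty$ and $C_0\ge1$. There are $q_1\in(q,\infty)$ and $C$, depending only on $\sigma,q,C_0$ and the doubling constants, with the following property. Let $R>0$, and let $F,E:M\to[0,\infty)$ be measurable with
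\begin{itemize}
\item[(i)] $E(x)\le C_0E(y)$ whenever $\dist(x,y)<2R$;
\item[(ii)] $\cM_\sigma^RF\le C_0E$;
\item[(iii)] $\av{F}{q,B}\le C_0\big(\cM_\sigma^{\rho_B}F(x)+E(x)\big)$ whenever $x\in B$ and $\rho_B\le R$.
\end{itemize}
Then $\av{F}{q_1,B}\le CE(x)$ whenever $x\in B$ and $\rho_B=R$.
\end{lem}

\begin{proof}
By adding an arbitrarily small constant to $E$ we may assume $E>0$. Put $G:=F/E$ and $Y:=1+\cM_\sigma G$. By (i), $E$ is constant up to the factor $C_0$ on each ball of radius at most $R$. So (ii) and (iii) give $\av{G}{q,B}\lesssim1$ when $\rho_B=R$, and \eqref{eq:net2} gives $\cM_q^RG\lesssim1$.

Let $x\in B$ and $\rho_B<R$. Splitting the supremum at the radius $R$ and using (i) and (ii), we get $\cM_\sigma^{\rho_B}F(x)\lesssim E(x)Y(x)$. Hence $\av{G}{q,B}\lesssim Y(x)$ by (iii). Altogether, $\cM_qG\lesssim Y$ everywhere. By \eqref{eq:M2}, for every ball $B$ and every $x\in B$,
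\[
\av{Y}{q,B}\lesssim1+\cM_q^{\rho_B}G(x)\lesssim Y(x),
\]
and the middle term is $O(1)$ if $\rho_B\ge R$. Thus $Y^q$ is an $A_1$ weight, hence an $A_2$ weight, with controlled characteristic. Lemma~\ref{lem:RH} yields $q_1>q$ such that, for $\rho_B=R$,
\[
\av{G}{q_1,B}\le\av{Y}{q_1,B}\lesssim\av{Y}{q,2B}\lesssim1.\qedhere
\]
\end{proof}

\subsection{Improving the Cotlar inequality}
The function $e^{-tL}f$ is almost unchanged by the semigroup at times much smaller than $t$. Applied to this function, (T3) therefore becomes a reverse H\"older inequality.

\begin{prop}\label{prop:cotlar}
Let $(L,T)$ satisfy $\HH(p_0,q_0)$ with $q_0<\infty$. Put $Sf:=|Tf|+|f|$ and $\sigma:=(p_1+2)/2$. There is $q_1\in(q_0,\infty)$ such that
\[
\av{Se^{-tL}f}{q_1,B}\lesssim\cM_\sigma^{\sqrt t}(Sf)(x)\qquad(f\in L^2,\ x\in B,\ \rho_B=\sqrt t).
\]
\end{prop}

\begin{proof}
By (T3) and \eqref{eq:M2} for the term $|Tf|$, and by (L) and Lemma~\ref{lem:OD}(2) for the term $|f|$,
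\begin{equation}\label{eq:C}
\av{Se^{-\tau L}h}{q_0,B}\lesssim\cM_{p_1}^{\rho_B}(Sh)(x)\qquad(h\in L^2,\ x\in B,\ \tau=\rho_B^2).
\end{equation}
Applying this on the balls $\sqrt kB$, $1\le k\le m$, we see that it also holds with $A_\tau$ in place of $e^{-\tau L}$.

Set $R:=\sqrt t$, $F:=Se^{-tL}f$ and $E:=\cM_\sigma^R(Sf)$. The function $E$ is finite because $Sf\in L^2$. We check the hypotheses of Lemma~\ref{lem:gehring} for the exponents $p_1<q_0$. Condition (i) follows from \eqref{eq:M1}.

For (ii), take a net at scale $R$. By \eqref{eq:C}, $\av{F}{p_1,B_j}\lesssim\inf_{B_j}\cM_{p_1}(Sf)$. Let $x\in B$ and $\rho_B\ge R$. We take $p_1$-th powers, multiply by $\mu(B_j)$, and sum over the $B_j$ that meet $B$. Since $p_1<\sigma$, \eqref{eq:M2} gives
\[
\av{F}{p_1,B}\lesssim\av{\cM_{p_1}(Sf)}{p_1,3B}\le\av{\cM_{p_1}(Sf)}{\sigma,3B}\lesssim E(x).
\]

For (iii), let $x\in B$, $\rho_B\le R$ and $\tau=\rho_B^2$. Then
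\[
F\le SA_\tau(e^{-tL}f)+S(e^{-tL}Z_\tau f).
\]
By \eqref{eq:C} with $h=e^{-tL}f$, the $q_0$-average of the first term over $B$ is at most $C\cM_{p_1}^{\rho_B}F(x)$. By (T2) and Lemma~\ref{lem:der}, $S\Psi_u$ is of type $(p_0,q_0)$ at scale $\sqrt u$ with decay of order $\nu+\kappa$. So for $t\le u\le(m+1)t$, Lemma~\ref{lem:OD}(2) gives
\[
\av{S\Psi_uf}{q_0,B}\lesssim(R/\rho_B)^\nu\av{S\Psi_uf}{q_0,B(x,2R)}\lesssim(R/\rho_B)^\nu\cM_{p_0}^Rf(x)\le(R/\rho_B)^\nu E(x).
\]
Inserting this into \eqref{eq:K}, we obtain
\[
\av{Se^{-tL}Z_\tau f}{q_0,B}\lesssim(\tau/t)^m(R/\rho_B)^\nu E(x)\le E(x),
\]
because $2m\ge\nu$. This proves (iii), and Lemma~\ref{lem:gehring} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:open}}
\emph{The upper exponent.} If $q_0=\infty$, put $q=\infty$. Otherwise, note that $(L,0)$ also satisfies $\HH(p_0,q_0)$, and choose $q_1>q_0$ for which Proposition~\ref{prop:cotlar} holds both for $T$ and for $0$. By \eqref{eq:M1}, the proposition gives (T3) with $(\sigma,q_1)$ in place of $(p_1,q_0)$.

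Let $f$ vanish outside a ball $B'$ of radius $\sqrt t$, with $\av{f}{p_0,B'}=1$. Let $N\ge N_0$ and $h:=(tL)^Ne^{-tL/2}f$. By (T2), Lemma~\ref{lem:der} and \eqref{eq:net2}, we have $\cM_\sigma^{\sqrt{t/2}}(Sh)\lesssim1$. Proposition~\ref{prop:cotlar}, applied to $h$ at time $t/2$, and \eqref{eq:net2} now give
\[
\av{T(tL)^Ne^{-tL}f}{q_1,B}\lesssim1\qquad\text{for all balls $B$ of radius }\sqrt t.
\]
The same argument with $T=0$ and $h=e^{-tL/2}f$ gives $\av{e^{-tL}f}{q_1,B}\lesssim1$.

Choose $\vartheta\in(0,1)$ with $(1-\vartheta)(\nu+\kappa)=\nu+\kappa/2$, and define $q$ by $\frac1q=\frac{1-\vartheta}{q_0}+\frac\vartheta{q_1}$. Apply H\"older's inequality on $B$ between these bounds and the original ones. This yields (L) for $(p_0,q)$, and (T2) for $(p_0,q)$ with decay of order $\nu+\kappa/2$. So $\HH(p_0,q)$ holds.

\emph{The lower exponent.} If $p_0=1$, put $r=1$. Otherwise $p_0'<\infty$, and $(L^*,0)$ satisfies $\HH(q',p_0')$ by Lemma~\ref{lem:OD}(1). By the first part, $e^{-tL^*}$ is of Gaussian type $(q',r')$ for some $r'\in(p_0',\infty)$. Hence $e^{-tL}$ is of Gaussian type $(r,q)$. Writing
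\[
T(tL)^Ne^{-tL}=\big[T(tL)^Ne^{-tL/2}\big]e^{-tL/2}
\]
and using Lemma~\ref{lem:OD}(1), we get (T2) for $(r,q)$ with the same decay. Condition (T3) is unaffected. \qed

\section{Convex body sparse domination}\label{sec:sparse}

In this section $(L,T)$ satisfies $\HH(r,q)$. Since $\kappa$ may now be smaller than $1$, we cannot quote the domination theorems of \cite{BFP,KNV}, and we give a complete proof.

\subsection{Weak type estimates}
The following is a variant of \cite[Section 4]{BFP}, proved by the method of \cite{BK}. Let
\[
T^\#f(x):=|Tf(x)|+\sup_{B\ni x}\av{TA_{\rho_B^2}f}{q,B}.
\]

\begin{prop}\label{prop:weak}
For $f\in L^\infty_b$ and $\lambda>0$ we have $\mu\{T^\#f>\lambda\}\lesssim\lambda^{-r}\|f\|_{L^r}^r$.
\end{prop}

\begin{proof}
By (T3), $T^\#f\lesssim\cM_{p_1}(Tf)+\cM_{p_1}f$ a.e. So $T^\#$ is a bounded sublinear operator on $L^2$.

\emph{Step 1.} We claim that if $h\in L^2$ vanishes outside $B=B(z,\ell)$, then
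\begin{equation}\label{eq:horm}
\int_{M\setminus4B}T^\#(Z_{\ell^2}h)\dd\mu\lesssim\mu(B)\av{h}{r,B}.
\end{equation}
Let
\[
G_uh(x):=\sup\{\av{T\Psi_uh}{q,B'}:x\in B',\ \rho_{B'}<2\sqrt u\}.
\]
This function is lower semicontinuous in $(u,x)$, and $|T\Psi_uh|\le G_uh$ a.e. For the supremum in $T^\#$, we use the first inequality of \eqref{eq:K} with $t=k\rho_{B'}^2$, $1\le k\le m$; there only values $u\ge\rho_{B'}^2$ occur. For the term $|TZ_{\ell^2}h|$, we use the second inequality with the $L^1(M\setminus4B)$ norm. So the left side of \eqref{eq:horm} is at most a constant times
\begin{equation}\label{eq:Gint}
\int_0^\infty\min\Big\{1,\frac{\ell^2}u\Big\}^{m-1}\int_{M\setminus4B}G_uh\dd\mu\,\frac{\mathrm{d}u}u.
\end{equation}

Fix $u$ and a net at scale $\rho=\sqrt u$. Suppose that $h_0$ vanishes outside $B(y,\rho)$. On $B_i$ we have $G_uh_0\le\cM_q(\1_{5B_i}T\Psi_uh_0)$. Kolmogorov's inequality and (T2) give
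\[
\int_{B_i}G_uh_0\dd\mu\lesssim\mu(B_i)\big(1+\dist(y,y_i)/\rho\big)^{-\nu-\kappa}\av{h_0}{r,B(y,\rho)}.
\]
Summing over dyadic annuli around $y$, we find for all $D\ge0$ that
\[
\int_{\{\dist(\cdot,y)\ge D\}}G_uh_0\dd\mu\lesssim(1+D/\rho)^{-\kappa}\mu(B(y,\rho))\av{h_0}{r,B(y,\rho)}.
\]
If $\rho\ge\ell$, take $h_0=h$, $y=z$ and $D=0$. The inner integral in \eqref{eq:Gint} is then at most $C(\rho/\ell)^\nu\mu(B)\av{h}{r,B}$. If $\rho<\ell$, take $h_0=h\1_{E_j}$, $y=y_j\in2B$ and $D=2\ell$, and sum over $j$ by \eqref{eq:net1}. The inner integral is then at most $C(\rho/\ell)^\kappa\mu(B)\av{h}{r,B}$. Since $2(m-1)>\nu$, this proves \eqref{eq:horm}.

\emph{Step 2.} Put $X:=\lambda^{-r}\|f\|_{L^r}^r$. If $\mu(M)\lesssim X$, there is nothing to prove. Otherwise we can take the maximal dyadic cubes $Q_i$ with $\av{f}{r,Q_i}>\lambda$. Then $f=f_0+\sum_ih_i$, where $h_i=f\1_{Q_i}$ and
\[
|f_0|\le\lambda,\qquad\av{h_i}{r,B_{Q_i}}\lesssim\lambda,\qquad\sum_i\mu(Q_i)\le X.
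\]
Let $\tau_i=\ell(Q_i)^2$. The operator $A_{\tau_i}^*$ is of Gaussian type $(q',r')$ at scale $\ell(Q_i)$. So for $g\in L^2$, Lemma~\ref{lem:OD}(2) gives
\[
\Big|\int(A_{\tau_i}h_i)\bar g\dd\mu\Big|\lesssim\lambda\mu(Q_i)\av{A_{\tau_i}^*g}{r',B_{Q_i}}\lesssim\lambda\int_{Q_i}\cM_{q'}g\dd\mu.
\]
As $q'<2$, it follows that $\|\sum_{i\in J}A_{\tau_i}h_i\|_{L^2}^2\lesssim\lambda^2\sum_{i\in J}\mu(Q_i)$ for every finite set $J$. Hence $F:=f_0+\sum_iA_{\tau_i}h_i$ converges in $L^2$, and $\|F\|_{L^2}^2\lesssim\lambda^2X$.

Now $T^\#f\le T^\#F+\sum_iT^\#(Z_{\tau_i}h_i)$ a.e. The first term exceeds $\lambda/2$ on a set of measure $O(X)$, by the $L^2$ bound. The set $\bigcup_i4B_{Q_i}$ has measure $O(X)$, and by \eqref{eq:horm} the integral of the sum over its complement is $O(\lambda X)$. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{cor}\label{cor:grand}
The operator $T^\star f(x):=|Tf(x)|+\sup_{B\ni x}\av{T(f\1_{M\setminus3B})}{q,B}$ is of weak type $(r,r)$ on $L^\infty_b$.
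\end{cor}

\begin{proof}
It suffices to show that $T^\star f\lesssim T^\#f+\cM_rf$. Let $x\in B$ and $\tau=\rho_B^2$, and write
\[
f\1_{M\setminus3B}=A_\tau f-A_\tau(f\1_{3B})+Z_\tau(f\1_{M\setminus3B}).
\]
The first term contributes at most $T^\#f(x)$. By Proposition~\ref{prop:weak}, the second contributes at most $\inf_BT^\#(f\1_{3B})\lesssim\av{f}{r,3B}$.

For the third term, let $u\le\tau$ and take a net at scale $\sqrt u$. If $B_j$ meets $B$, then $f\1_{M\setminus3B}$ vanishes on $B(y_j,\rho_B)$. So Lemma~\ref{lem:OD}(2), \eqref{eq:net2} and \eqref{eq:M1} give
\[
\av{T\Psi_u(f\1_{M\setminus3B})}{q,B}\lesssim(u/\tau)^{\kappa/2}\cM_rf(x).
\]
For $\tau<u\le(m+1)\tau$ the same bound follows from the first case of Lemma~\ref{lem:OD}(2). We conclude by \eqref{eq:K}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sparse}}
We use Lerner's stopping time argument \cite{Ler} in the vector form of \cite{NPTV,Hyt,KNV}. The use of an Auerbach basis is taken from Laukkarinen and Lorist \cite{LL}. For $Q\in\cD$ put
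\[
\Theta(Q):=\int_Q|\bT(f\1_{Q^*})\cdot g|\dd\mu.
\]
We claim that there are disjoint descendants $P$ of $Q$ with $\sum_P\mu(P)\le\frac12\mu(Q)$ and
\begin{equation}\label{eq:rec}
\Theta(Q)\le C\mu(Q)\big|\cb{f}{r,Q^*}\cdot\cb{g}{q',Q^*}\big|+\sum_P\Theta(P).
\end{equation}

Norm the span of the coordinates of $f\1_{Q^*}$ by $\av{\cdot}{r,Q^*}$. By Auerbach's lemma, this space has a basis $\phi_1,\dots,\phi_n$, $n\le d$, of unit vectors whose biorthogonal functionals have norm one. Extend these functionals by the Hahn--Banach theorem and apply them to the coordinates of $f$. This gives
\[
f\1_{Q^*}=\sum_{i=1}^n\phi_iv_i,\qquad\phi_i\in L^\infty_b,\quad\av{\phi_i}{r,Q^*}=1,\quad v_i\in\cb{f}{r,Q^*}.
\]

Let $C_1$ bound the ratio of the measures of a parent and its child, and put $\eta=1/(2C_1)$. By Corollary~\ref{cor:grand}, for a large constant $\lambda$ the set $\Omega:=\{x\in Q:\max_iT^\star\phi_i(x)>\lambda\}$ has measure at most $\eta\mu(Q)/2$. Take as $P$ the maximal descendants of $Q$ with $\mu(P\cap\Omega)>\eta\mu(P)$. They cover $\Omega$ up to a null set, and $\sum_P\mu(P)\le\frac12\mu(Q)$. By maximality, $\mu(P\cap\Omega)\le\frac12\mu(P)$, so each $P$ has a point outside $\Omega$. Consequently,
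\[
|T\phi_i|\le\lambda\ \text{ a.e.\ on }Q\setminus\textstyle\bigcup P,\qquad\av{T(\phi_i\1_{M\setminus P^*})}{q,P}\lesssim\lambda.
\]
On $Q\setminus\bigcup P$ we use the first, and on $P$ the second, of the inclusions
\[
\bT(f\1_{Q^*})\subseteq\sum_i(T\phi_i)\Db v_i,\qquad
\bT(f\1_{Q^*})\subseteq\bT(f\1_{P^*})+\sum_iT(\phi_i\1_{M\setminus P^*})\Db v_i.
\]
H\"older's inequality then gives
\[
\Theta(Q)-\sum_P\Theta(P)\lesssim\sum_i\Big(\int_Q|v_i\cdot g|\dd\mu+\sum_P\mu(P)\av{v_i\cdot g}{q',P}\Big)\lesssim\mu(Q)\sum_i\av{v_i\cdot g}{q',Q^*}.
\]
By duality, $\av{v_i\cdot g}{q',Q^*}=|v_i\cdot\cb{g}{q',Q^*}|$, and \eqref{eq:rec} follows.

Choose a generation in which $\ell(Q)$ exceeds the diameter of the union of the supports of $f$ and $g$. Finitely many of its cubes $Q$ meet the support of $g$, and each of these satisfies $f=f\1_{Q^*}$. Iterate \eqref{eq:rec} starting from them. The cubes produced form a $\frac12$-sparse family. The $L^2$ bound for $T$ gives $\Theta(P)\lesssim\|f\|_{L^\infty}\|g\|_{L^\infty}\mu(P)$, so the remainder after $k$ steps is $O(2^{-k})$ and tends to zero. \qed

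\section{Matrix-weighted bounds}\label{sec:weighted}

\subsection{Sparse forms with room in the exponents}
The next proof follows \cite[Section 5]{KNV}. The point is that a strict inequality $r<p_0$ or $q>q_0$ makes the reverse H\"older inequality unnecessary on that side, as for the bump conditions in \cite{CIM}.

\begin{prop}\label{prop:form}
Let $1\le r\le p_0<p<q_0\le q\le\infty$, let $a,b$ be as in \eqref{eq:char}, and let $K:=[W]_{p;p_0,q_0}<\infty$. For every $\frac12$-sparse family $\cS$,
\[
\Lambda_{\cS}^{r,q}(f,g)\lesssim K^{1+\frac ap\1_{\{r=p_0\}}+\frac b{p'}\1_{\{q=q_0\}}}\|f\|_{L^p_W}\|W^{-\frac1p}g\|_{L^{p'}}.
\]
\end{prop}

\begin{proof}
For $Q\in\cS$, John's theorem provides positive definite reducing matrices $\cU_Q,\cV_Q$ (see \cite{Gol}) with
\[
|\cU_Qe|\simeq\av{W^{-1/p}e}{a,2Q^*},\qquad|\cV_Qe|\simeq\av{W^{1/p}e}{b,2Q^*},\qquad e\in\C^d.
\]
The norm of a matrix is comparable to the sum of the norms of its columns. Therefore $|\cV_Q\cU_Q|\lesssim K$ and $\av{W^{-1/p}\cU_Q^{-1}}{a,2Q^*}\lesssim1$. By H\"older's inequality,
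\begin{equation}\label{eq:split}
\Lambda_{\cS}^{r,q}(f,g)\lesssim K\Big(\sum_{Q\in\cS}\mu(Q)\av{\cU_Q^{-1}f}{r,Q^*}^p\Big)^{\frac1p}\Big(\sum_{Q\in\cS}\mu(Q)\av{\cV_Q^{-1}g}{q',Q^*}^{p'}\Big)^{\frac1{p'}}.
\end{equation}

For $e\ne0$, both $|W(y)^{-1/p}e|/|W(x)^{-1/p}e|$ and $|W(x)^{1/p}e|/|W(y)^{1/p}e|$ are at most $|W(x)^{1/p}W(y)^{-1/p}|$. Hence
\[
\big[|W^{-1/p}e|^a\big]_{A_{1+a/b}}\le K^a,\qquad\big[|W^{1/p}e|^b\big]_{A_{1+b/a}}\le K^b.
\]
If $r<p_0$, let $\tilde a:=a$. If $r=p_0$, let $\tilde a:=a(1+\eta)$ with $\eta=(1+CK^a)^{-1}$. In both cases
\[
\av{W^{-1/p}\cU_Q^{-1}}{\tilde a,Q^*}\lesssim1;
\]
in the second case this follows from Lemma~\ref{lem:RH}, applied to each column.

Define $\frac1u:=\frac1r-\frac1{\tilde a}=:\frac1p+\varepsilon$. Then $\varepsilon\simeq1$ if $r<p_0$, and $\varepsilon\simeq K^{-a}$ if $r=p_0$. With $F:=|W^{1/p}f|$, H\"older's inequality gives $\av{\cU_Q^{-1}f}{r,Q^*}\lesssim\av{F}{u,Q^*}$. Put $s:=p/u=1+p\varepsilon\le p$. Sparseness and the maximal theorem give
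\[
\sum_{Q\in\cS}\mu(Q)\av{F}{u,Q^*}^p\le2\|\cM_uF\|_{L^p}^p\lesssim(s')^s\|F\|_{L^p}^p\lesssim\varepsilon^{-1}\|f\|_{L^p_W}^p,
\]
since $(s')^s\le es'$. So the first sum in \eqref{eq:split} costs a factor $K^{a/p}$ if $r=p_0$, and only a constant otherwise. As $\frac1{q_0'}-\frac1b=\frac1{p'}$, the second sum is estimated in the same way, with $(q',b,p',W^{1/p})$ in place of $(r,a,p,W^{-1/p})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $r,q$ be given by Theorem~\ref{thm:open}. Take $\tilde p_0=1$ if $p_0=1$, and $r<\tilde p_0<p_0$ otherwise. Take $\tilde q_0=\infty$ if $q_0=\infty$, and $q_0<\tilde q_0<q$ otherwise. We apply Theorem~\ref{thm:sparse}, and then Proposition~\ref{prop:form} for the range $(\tilde p_0,\tilde q_0)$.

The equality $r=\tilde p_0$ occurs only when $p_0=1$, and then $a/p=p'-1$. The equality $q=\tilde q_0$ occurs only when $q_0=\infty$, and then $b/p'=p-1$. Therefore
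\[
\int_M|\bT f\cdot g|\dd\mu\lesssim[W]_{p;\tilde p_0,\tilde q_0}^\gamma\|f\|_{L^p_W}\|W^{-1/p}g\|_{L^{p'}},\qquad f,g\in L^\infty_b(M;\C^d).
\]
By \cite[Lemma 3.9]{BC} (see also \cite[Section 3.4]{KNV}), there is a measurable selection $h(x)\in\bT f(x)$ with $|W^{1/p}h|=|W^{1/p}\bT f|$ a.e. Take $g=\1_E|W^{1/p}h|^{p-2}W^{2/p}h$, where $E$ is a bounded set on which $W$ and $h$ are bounded, and let $E$ increase to $M$. This gives \eqref{eq:main}. \qed

\begin{rem}
Suppose, as in \cite{KNV}, that $T$ is bounded on $L^p$ and that $\bT$ is defined on $L^p(M;\C^d)$. Then \eqref{eq:main} holds for all $f\in L^p(M;\C^d)$. Indeed, let $f_k\in L^\infty_b$ be truncations of $f$. We have $\bT f\subseteq\bT f_k+\bT(f-f_k)$, and $|\bT(f-f_k)|\to0$ a.e.\ along a subsequence, so Fatou's lemma applies.
\end{rem}

\section{Sharpness of the estimates}\label{sec:sharp}

\subsection{A family of matrix weights}
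In \cite{DPTV,JQWX}, a weight is stretched in two directions while these directions are slowly rotated. We replace the rotations by one explicit shear. The use of a triangular matrix to encode a commutator is a known device; see for instance \cite{IPT}.

Fix $1\le p_0<p<q_0\le\infty$, so that $a,b<\infty$ and $\frac1a+\frac1b\le1$. Choose an integer $j\ge3$ such that $D:=1/j$ and $c:=1-D$ satisfy $c(\frac1a+\frac1b)>D$. Put $\eta:=2^{-j}$, so that $\eta^{-D}=2$.

Starting from $[0,1]$, repeatedly replace each interval $I$ by its left and right end intervals $I_-$ and $I_+$ of length $\eta|I|$. The $n$-th generation consists of $2^n$ dyadic intervals of length $\eta^n$. The family $\cS$ of all these intervals is $\frac12$-sparse. Let $\cC$ be the limiting Cantor set, and put $\Delta(x):=\dist(x,\cC)$. For a bounded interval $J$ put $\ell_J:=|J|+\dist(J,\cC)$; thus $\Delta\le\ell_J$ on $J$.

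\begin{lem}\label{lem:cantor}
Uniformly in $0\le s<c$, for all bounded intervals $J$ and all $I\in\cS$,
\[
\fint_J\Delta^{-s}\lesssim\frac{\ell_J^{-s}}{c-s},\qquad\fint_I\Delta^{-s}\simeq\frac{|I|^{-s}}{c-s}.
\]
\end{lem}

\begin{proof}
If $\dist(J,\cC)\ge|J|$, then $\Delta\simeq\ell_J$ on $J$ and the first bound is clear. Otherwise $\ell_J\simeq|J|$. For $t\le|J|$, the part of $\cC$ within distance $t$ of $J$ is covered by $O((|J|/t)^D)$ intervals of length $t$. Hence $|\{x\in J:\Delta(x)<t\}|\lesssim t^c|J|^D$, and
\[
\int_J\Delta^{-s}\lesssim|J|^{1-s}+|J|^D\int_0^{|J|}t^{c-s-1}\dd t\lesssim\frac{|J|^{1-s}}{c-s}.
\]
For the lower bound, $I$ contains $2^k$ gaps of length $(1-2\eta)\eta^k|I|$ for each $k\ge0$, and $\Delta\le\eta^k|I|$ on them. So $\int_I\Delta^{-s}\gtrsim|I|^{1-s}\sum_k\eta^{k(c-s)}\gtrsim|I|^{1-s}/(c-s)$.
\end{proof}

For large $K$ set
\[
\delta_1:=K^{-a},\quad\delta_2:=K^{-b},\quad s_1:=\frac{c-\delta_1}a,\quad s_2:=\frac{c-\delta_2}b,\quad\beta:=s_1+s_2.
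\]
Then $\beta<1$ and $c-(1-\beta)=\beta-D\gtrsim1$. Define
\[
u:=\Delta^{-s_1},\quad v:=\Delta^{-s_2},\quad\theta(x):=\frac1K\int_0^x\Delta^{\beta-1},\quad
\Gamma:=\begin{pmatrix}u^{-1}&0\\-v\theta&v\end{pmatrix},\quad W:=(\Gamma^*\Gamma)^{p/2}.
\]
The function $\theta$ is increasing. At a.e.\ point, $\Gamma$ is a unitary matrix times $W^{1/p}$. Also $|\Gamma|\in L^b_{\mathrm{loc}}$ and $b\ge p$, so $W$ is a matrix weight.

\begin{lem}\label{lem:charW}
We have $[W]_{p;p_0,q_0}\lesssim K$.
\end{lem}

\begin{proof}
The matrix $W(x)^{1/p}W(y)^{-1/p}$ has the same norm as
\[
\Gamma(x)\Gamma(y)^{-1}=\begin{pmatrix}u(y)/u(x)&0\\v(x)\big(\theta(y)-\theta(x)\big)u(y)&v(x)/v(y)\end{pmatrix}.
\]
On an interval $J$ we have $u^{-1}\le\ell_J^{s_1}$ and $v^{-1}\le\ell_J^{s_2}$. Lemma~\ref{lem:cantor} gives
\[
\av{u}{a,J}\lesssim K\ell_J^{-s_1},\qquad\av{v}{b,J}\lesssim K\ell_J^{-s_2},\qquad\sup_{x,y\in J}|\theta(x)-\theta(y)|\lesssim K^{-1}\ell_J^{\beta}.
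\]
So each entry contributes $O(K)$ to \eqref{eq:char}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharpform}]
We may take $d=2$, since for larger $d$ we can add an identity block to $W$. Let $\delta:=\min\{\delta_1,\delta_2\}$ and
\[
\phi:=\Delta^{-(c-\delta)/p}\1_{[0,1]},\quad\psi:=\Delta^{-(c-\delta)/p'}\1_{[0,1]},\quad
f:=u\phi\begin{pmatrix}1\\\theta\end{pmatrix},\quad g:=v\psi\begin{pmatrix}-\theta\\1\end{pmatrix}.
\]
Then $\Gamma f=(\phi,0)^{\mathsf T}$ and $(\Gamma^*)^{-1}g=(0,\psi)^{\mathsf T}$. By Lemma~\ref{lem:cantor},
\begin{equation}\label{eq:norms}
\|f\|_{L^p_W}\|W^{-1/p}g\|_{L^{p'}}=\|\phi\|_{L^p}\|\psi\|_{L^{p'}}\simeq\delta^{-1}.
\end{equation}
Moreover,
\begin{equation}\label{eq:dot}
f(y)\cdot g(x)=-\big(\theta(x)-\theta(y)\big)(u\phi)(y)(v\psi)(x).
\end{equation}
If $I\in\cS$, $y\in I_-$ and $x\in I_+$, then integration over the middle gap of $I$ gives $\theta(x)-\theta(y)\gtrsim K^{-1}|I|^\beta$.

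On $[0,1]$ we have $(u\phi)^{p_0}=\Delta^{-s}$ with $c-s=p_0(\frac{\delta_1}a+\frac\delta p)\simeq\delta_1$. Likewise, $(v\psi)^{q_0'}=\Delta^{-s}$ with $c-s=q_0'(\frac{\delta_2}b+\frac\delta{p'})\simeq\delta_2$. So Lemma~\ref{lem:cantor} gives
\[
\av{u\phi}{p_0,I_-}\av{v\psi}{q_0',I_+}\simeq\delta_1^{-1/p_0}\delta_2^{-1/q_0'}|I|^{-\beta-c+\delta}.
\]
We have $\frac a{p_0}+\frac b{q_0'}-1=1+\frac ap+\frac b{p'}$ and $\sum_{I\in\cS}|I|^{D+\delta}=\sum_n\eta^{n\delta}\simeq\delta^{-1}$. Therefore
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_{I\in\cS}K^{-1}|I|^{1+\beta}\av{u\phi}{p_0,I_-}\av{v\psi}{q_0',I_+}\simeq K^{1+\frac ap+\frac b{p'}}\delta^{-1}.
\end{equation}
In the definitions of $\cb{f}{p_0,I^*}$ and $\cb{g}{q_0',I^*}$, choose nonnegative test functions, supported on $I_-$ and $I_+$, that norm $u\phi\1_{I_-}$ and $v\psi\1_{I_+}$ respectively. By \eqref{eq:dot} we get $\Lambda_{\cS}^{p_0,q_0}(f,g)\gtrsim\Sigma$. Together with \eqref{eq:norms}, \eqref{eq:Sigma} and Lemma~\ref{lem:charW}, this proves the theorem.
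\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
(1) The upper bound is Theorem~\ref{thm:main}. Choose $f\in L^\infty_b$ such that $Tf$ does not vanish a.e.\ on $E:=\{f=0\}$. Let $W$ be $K^p$ times the identity on $E$, and the identity elsewhere. Then $[W]_{p;p_0,q_0}\le K$. For a unit vector $e$ we have $\|fe\|_{L^p_W}=\|f\|_{L^p}$ and $\|\bT(fe)\|_{L^p_W}\ge K\|Tf\|_{L^p(E)}$.

(2) Let $H$ be the Hilbert transform and $L=-\mathrm{d}^2/\mathrm{d}x^2$, so that $\nu=1$. For $N\ge1$, the kernel of $H(tL)^Ne^{-tL}$ is $O\big(t^{-1/2}(1+|x-y|/\sqrt t)^{-2}\big)$, which gives (T2). Condition (T3) follows from $He^{-tL}=e^{-tL}H$. So $\HH(p_0,q_0)$ holds in every range, and Theorem~\ref{thm:main} gives the upper bound.

For the lower bound it suffices to treat large $K$ and to find weights of characteristic $O(K)$. The case $p_0>1$, $q_0<\infty$ is covered by (1).

If $p_0=1$ and $q_0<\infty$, we use the classical power weights. Take $\delta=K^{-p'}$ and $w=|x|^{(1-\delta)(p-1)}$. Then
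\[
[w]_{p;1,q_0}\le\sup_J\av{w^{1/p}}{\infty,J}\av{w^{-1/p}}{p',J}\lesssim K.
\]
The function $f=x^{\delta-1}\1_{(0,1)}$ belongs to $L^p_w$, and $|Hf(-x)|\ge f(x)/(2\pi\delta)$ for $0<x<1$. So the norm of $H$ is at least a constant times $\delta^{-1}=K^{p'}$.

If $p_0>1$ and $q_0=\infty$, take $\delta=K^{-p}$ and $w=|x|^{\delta-1}$. Then $[w]_{p;p_0,\infty}\lesssim K$. The dual weight is $|x|^{(1-\delta)(p'-1)}$, so by duality and the previous computation the norm is at least a constant times $\delta^{-1}=K^p$. For $d\ge2$ in these two cases, multiply $w$ by the identity matrix.

Finally, let $(p_0,q_0)=(1,\infty)$, so that $a=p'$ and $b=p$. Take $W,f,g$ as in the proof of Theorem~\ref{thm:sharpform}. Let $f_k,g_k\in L^\infty_b$ be the restrictions of $f,g$ to $\{\Delta>1/k\}$. As $\theta$ is increasing, \eqref{eq:dot} shows that $f(y)\cdot g(x)/(x-y)\le0$. So there is no cancellation, and monotone convergence gives
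\[
\lim_{k\to\infty}\Big|\int_{\R}Hf_k\cdot g_k\Big|=\frac1\pi\iint\frac{\theta(x)-\theta(y)}{x-y}(u\phi)(y)(v\psi)(x)\dd y\dd x\gtrsim\Sigma.
\]
In the last step we kept only the pairwise disjoint rectangles $I_+\times I_-$, $I\in\cS$. By \eqref{eq:norms} and \eqref{eq:Sigma}, $\|H\|_{L^p_W\to L^p_W}\gtrsim K^{p+p'-1}$. \qed

\subsection{Proof of Proposition~\ref{prop:critical}}
Put $\frac1b=\frac1p-\frac1{q_+}$ and $\delta_k=k^{-b}$ for $k\ge2$. Let $0=t_1<t_2<\cdots$ tend to infinity. Let $\varphi$ be the continuous function on $[0,\infty)$ with $\varphi(0)=0$ and slope $\delta_k/b$ on $(t_{k-1},t_k)$. Define
\[
h_0(x):=|x|^{-1/q_+}\exp\varphi\big(\log^+\tfrac1{|x|}\big),\qquad h:=h_0\1_{[-1,1]}.
\]
Since $\varphi$ is concave and its slopes tend to zero, for every $\varepsilon>0$ we have
\[
h_0(y)\le h_0(x)\le C_\varepsilon|y/x|^{1/q_++\varepsilon}h_0(y),\qquad0<|x|\le|y|.
\]
Hence, for each $q_0<q_+$, we have $\av{h_0}{q_0,J}\lesssim\inf_Jh_0$ on all intervals $J$, and in particular $h\in L^{q_0}$. On the other hand, $h\notin L^{q_+}$.

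Let $L=-\mathrm{d}^2/\mathrm{d}x^2$, let $g_t$ be the kernel of $e^{-tL}$, and put $Tf:=h\int fg_1$. Then $T$ is bounded on $L^2$ but not on $L^{q_+}$. To check (T2) and (T3), we need only consider balls $B=B(x,\sqrt t)$ that meet $[-1,1]$. For these, $\av{h}{q_0,B}\lesssim\max\{1,t^{-1/2}\}$.

Let $N\ge1$, and let $f$ vanish outside $B'=B(y,\sqrt t)$. The Gaussian bound for $(tL)^Ng_{1+t}$ gives
\[
\av{T(tL)^Ne^{-tL}f}{q_0,B}\lesssim\min\{1,t\}\,e^{-c'y^2/(1+t)}\av{f}{1,B'}\lesssim\big(1+|x-y|/\sqrt t\big)^{-2}\av{f}{1,B'},
\]
for some $c'>0$. This is (T2).

For (T3), note that $Te^{-tL}f=h\int fg_{1+t}$. If $t\ge1$, then $|\int fg_{1+t}|\lesssim\inf_B\cM_1f$, which suffices. If $t<1$, then $|\int f(g_{1+t}-g_1)|\lesssim t\inf_B\cM_1f$ and $t\av{h}{q_0,B}\lesssim1$. Also $h_0\lesssim\cM_1h$ on $[-3,3]\supseteq B$, so
\[
\av{h}{q_0,B}\Big|\int fg_1\Big|\lesssim\inf_B\cM_1(Tf).
\]
Thus $\HH(1,q_0)$ holds for all $q_0\in(2,q_+)$.

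The weights $w_k:=|x|^{-(1-\delta_k)p/b}$ satisfy $[w_k]_{p;1,q_+}\lesssim\delta_k^{-1/b}=k$. Since $\varphi(t)\ge t\delta_k/b$ for $t\le t_k$, we have $h^pw_k\ge1/|x|$ for $e^{-t_k}\le|x|\le1$. Testing on $f=\1_{[1,2]}$ gives $\|T\|_{L^p_{w_k}\to L^p_{w_k}}\gtrsim t_k^{1/p}$, with an absolute constant. It remains to choose the $t_k$ large enough. \qed

\section{Appendix}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:der}]
Write $(tL)^Ne^{-tL}=e^{-tL/3}\big[(tL)^Ne^{-tL/3}\big]e^{-tL/3}$. By Lemma~\ref{lem:OD}(1), it suffices to show that the middle factor is of Gaussian type $(2,2)$.

Let $f,g$ be unit vectors in $L^2$ vanishing outside $B(y,\sqrt t)$ and $B(x,\sqrt t)$, and put $s=\dist(x,y)/\sqrt t$. The function $\Phi(z):=\int(e^{-ztL}f)\bar g\dd\mu$ is holomorphic and uniformly bounded on a fixed disk centered at $\frac13$, of radius at most $\frac16$. By (L), it is $O(e^{-cs^2})$ on the real diameter. Applying the two-constants theorem in each half-disk, we get $|\Phi|\lesssim e^{-c's^2}$ on the concentric disk of half the radius. Cauchy's estimate then gives $|\Phi^{(N)}(\frac13)|\lesssim e^{-c's^2}$. This is the required bound, because the Gaussian absorbs the ratio of the volumes of the two balls.
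\end{proof}

\begin{thebibliography}{ACDH04}

\bibitem[ABES17]{ABES} P.~Auscher, S.~Bortz, M.~Egert and O.~Saari, \emph{Non-local Gehring lemmas in spaces of homogeneous type and applications}, arXiv:1707.02080.

\bibitem[AC05]{AC} P.~Auscher and T.~Coulhon, \emph{Riesz transform on manifolds and Poincar\'e inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4} (2005), 531--555.

\bibitem[ACDH04]{ACDH} P.~Auscher, T.~Coulhon, X.~T.~Duong and S.~Hofmann, \emph{Riesz transform on manifolds and heat kernel regularity}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 911--957.

\bibitem[AM07]{AM} P.~Auscher and J.~M.~Martell, \emph{Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part II}, J. Evol. Equ. \textbf{7} (2007), 265--316.

\bibitem[BFP16]{BFP} F.~Bernicot, D.~Frey and S.~Petermichl, \emph{Sharp weighted norm estimates beyond Calder\'on--Zygmund theory}, Anal. PDE \textbf{9} (2016), 1079--1113.

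\bibitem[BK03]{BK} S.~Blunck and P.~C.~Kunstmann, \emph{Calder\'on--Zygmund theory for non-integral operators and the $H^\infty$ functional calculus}, Rev. Mat. Iberoam. \textbf{19} (2003), 919--942.

\bibitem[BC22]{BC} M.~Bownik and D.~Cruz-Uribe, \emph{Extrapolation and factorization of matrix weights}, arXiv:2210.09443.

\bibitem[BYY26]{BYY} F.~Bu, D.~Yang and W.~Yuan, \emph{Sharp matrix-weighted lower bounds for non-degenerate convolution Calder\'on--Zygmund operators}, arXiv:2609.33560.

\bibitem[CIM18]{CIM} D.~Cruz-Uribe, J.~Isralowitz and K.~Moen, \emph{Two weight bump conditions for matrix weights}, Integral Equations Operator Theory \textbf{90} (2018).

\bibitem[DPTV24]{DPTV} K.~Domelevo, S.~Petermichl, S.~Treil and A.~Volberg, \emph{The matrix $A_2$ conjecture is false, i.e.\ $3/2>1$}, arXiv:2402.06961.

\bibitem[Geh73]{Geh} F.~W.~Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

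\bibitem[Gol03]{Gol} M.~Goldberg, \emph{Matrix $A_p$ weights via maximal functions}, Pacific J. Math. \textbf{211} (2003), 201--220.

\bibitem[Hyt24]{Hyt} T.~Hyt\"onen, \emph{Some remarks on convex body domination}, 2024.

\bibitem[HK12]{HK} T.~Hyt\"onen and A.~Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. \textbf{126} (2012), 1--33.

\bibitem[HPR12]{HPR} T.~Hyt\"onen, C.~P\'erez and E.~Rela, \emph{Sharp reverse H\"older property for $A_\infty$ weights on spaces of homogeneous type}, J. Funct. Anal. \textbf{263} (2012), 3883--3899.

\bibitem[IPT22]{IPT} J.~Isralowitz, S.~Pott and S.~Treil, \emph{Commutators in the two scalar and matrix weighted setting}, J. Lond. Math. Soc. (2) \textbf{106} (2022).

\bibitem[JQWX26]{JQWX} Y.~Jiao, X.~Quan, L.~Wu and G.~Xie, \emph{On the matrix $A_p$ conjecture}, arXiv:2609.14584.

\bibitem[KNV24]{KNV} S.~Kakaroumpas, T.~H.~Nguyen and D.~Vardakis, \emph{Matrix-weighted estimates beyond Calder\'on--Zygmund theory}, arXiv:2404.02246.

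\bibitem[Lau23]{Lau} A.~Laukkarinen, \emph{Convex body domination for a class of multi-scale operators}, preprint, 2023.

\bibitem[LL26]{LL} A.~Laukkarinen and E.~Lorist, \emph{Sparse domination implies convex body domination}, arXiv:2608.24802.

\bibitem[Ler19]{Ler} A.~K.~Lerner, \emph{A weak type estimate for rough singular integrals}, Rev. Mat. Iberoam. \textbf{35} (2019), 1583--1602.

\bibitem[NPTV17]{NPTV} F.~Nazarov, S.~Petermichl, S.~Treil and A.~Volberg, \emph{Convex body domination and weighted estimates with matrix weights}, Adv. Math. \textbf{318} (2017), 279--306.

\bibitem[She05]{She} Z.~Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier (Grenoble) \textbf{55} (2005), 173--197.

\end{thebibliography}

\end{document}
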